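# Scheduling monotone moldable jobs almost optimally in almost linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an efficient polynomial-time approximation scheme (EPTAS) for minimizing the makespan of monotone moldable jobs. It works both with and without the requirement that each job use consecutive machines. Its running time is $2^{\mathrm{poly}(1/\varepsilon)}+\mathrm{poly}(1/\varepsilon)\,n\log\log n$ for any number of machines.

## 1. Problem and result

There are $n$ jobs and $m$ identical machines. Job $j$ takes time $t_j(k)>0$ on $k$ machines. We call $k$ its *width* and $k\,t_j(k)$ its *work*. Jobs are *monotone*: time is non-increasing and work is non-decreasing in $k$.

A schedule gives each job a width and a start time, without preemption.

- In the *non-contiguous* variant, the running jobs must have total width at most $m$ at all times.
- In the *contiguous* variant, each job also receives an interval of machines, and jobs running simultaneously receive disjoint intervals.

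OPT is the minimum makespan in the variant under consideration. As in earlier work, an evaluation of $t_j(k)$ or an arithmetic operation takes one step.

### Previous results

These are the best results I know. Apart from the source paper, the literature is cited from memory.

| Authors | Ratio | Time and scope |
|---|---|---|
| Mounié, Rapine, Trystram (2007) | $3/2+\varepsilon$ | $O(nm\log\frac1\varepsilon)$ |
| Jansen, Land (2018) | $1+\varepsilon$ | FPTAS, only for $m\ge 8n/\varepsilon$ |
| Grage, Jansen, Ohnesorge (2023; the source paper) | $3/2+\varepsilon$ | for fixed $\varepsilon$: $O(n\log m)$ if $m\le16n$, otherwise $O(n\log^2\log m)$ |
| Wu, Zhang, Chen (2023) | $3/2$ | $O(nm\log(nm))$ |
| Jansen, Ohnesorge (2026) | $\approx1.46+\varepsilon$ | $O(nm\log\frac1\varepsilon)$, both variants |
| Jansen, Thöle (2010), with Jansen–Land | $1+\varepsilon$ | $n^{g(1/\varepsilon)}$ with $g$ super-exponential, non-contiguous |
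| Jansen, Rau (2019), with Jansen–Land | $5/4+\varepsilon$ | polynomial for fixed $\varepsilon$, contiguous |

### New result

**Theorem 1.** For each variant there is a deterministic algorithm that computes a schedule of makespan at most $(1+\varepsilon)\mathrm{OPT}$ in time
$$2^{\mathrm{poly}(1/\varepsilon)}+\mathrm{poly}(1/\varepsilon)\cdot n\log\log(4+\min\{n,m\}).$$

To my knowledge, this is the **first EPTAS for the non-contiguous problem** and the **first approximation scheme of any kind for the contiguous problem** with unrestricted $m$. For fixed $\varepsilon$ it is also asymptotically at least as fast as the source's $(3/2+\varepsilon)$-approximation. The polynomial in the exponent is large, and I make no claim of practicality.

The form of the bound is best possible, apart from the degrees of the polynomials and the $\log\log$ factor. Constant functions $t_j$ give the strongly NP-hard problem $P\|C_{\max}$. Under the Exponential Time Hypothesis, that problem has no scheme with time $2^{O((1/\varepsilon)^{1-\delta})}+n^{O(1)}$ for any $\delta>0$ (Chen, Jansen, Zhang 2014). Monotone work is also necessary: without it, the contiguous problem contains strip packing, where ratios below $5/4$ are NP-hard even for polynomial $m$ (Henning, Jansen, Rau, Schmarje 2018).

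### Method and tools

Wide jobs can be narrowed at little cost, and short jobs can be postponed. Long narrow jobs allow neither operation and must be packed exactly. We compute a short list of *templates* that describe the possible packings by few linear constraints. A small mixed integer program then chooses the widths and assigns the jobs.

Several ideas are borrowed:

- Compression of wide jobs is due to Jansen and Land.
- Grids proportional to job length appear in the work of Jansen and Rau.
- Mixed integer programs with few integer variables appear in EPTASs of Jansen and of Jansen and Maack.
- Section 6.3 adapts the separator method of Adamaszek and Wiese and of Har-Peled so that no long job is lost.

We use three published theorems. Logarithms have base 2.

- **Lenstra (1983).** A mixed integer linear program with $p$ integer variables and encoding length $s$ can be solved in time $2^{\mathrm{poly}(p)}\mathrm{poly}(s)$.
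- **Eisenbrand–Shmonin (2006).** A non-negative integer combination of vectors in $\{0,\dots,H\}^r$ is also such a combination of at most $2r\log(4rH)$ of those vectors.
- **Lipton–Tarjan (1979).** The vertices of a $v$-vertex planar graph with non-negative vertex costs can be partitioned into $S_0,S_1,S_2$ such that $|S_0|\le\sqrt{8v}$, no edge joins $S_1$ to $S_2$, and each of $S_1,S_2$ has at most $2/3$ of the total cost.

## 2. Preliminary reductions

Assume that $E=1/\varepsilon\ge64$ is a power of two. It suffices to obtain ratio $1+O(\varepsilon)$. Put $t_j(k)=t_j(m)$ for $k>m$, and let $\gamma_j(d)=\min\{k:t_j(k)\le d\}$. Monotonicity gives
$$t_j(k')\le (k/k')\,t_j(k)\qquad(k'\le k).\tag{1}$$

Let $G=\{a2^i:1\le a<2E,\ i\ge0\}$, with $a,i$ integers. Each interval $[2^i,2^{i+1})$ contains at most $E$ elements of $G$. Rounding a positive integer $k$ down to $G$ leaves at least $(1-\varepsilon)k$.

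**Lemma 2.**

(a) If a set of jobs can be given widths with all times at most $d$ and total work at most $md$, then $\sum t_j(1)\le md$ and $\sum(\gamma_j(d)-1)\le m$.

(b) If $\sum t_j(1)\le md$ and $\sum(\gamma_j(d)-1)\le3m$, then a contiguous schedule of length at most $14d$ can be built in linear time from the values $\gamma_j(d)$.

*Proof.* (a) The work of $j$ is at least $t_j(1)$. If $\gamma=\gamma_j(d)\ge2$, it is also at least $(\gamma-1)t_j(\gamma-1)>(\gamma-1)d$.

(b) The jobs with $\gamma_j(d)\ge2$ have total width at most $6m$. Next-fit packs them into at most 12 shelves of duration $d$. Run the other jobs afterwards with width 1, filling each machine until its load reaches $d$. This takes at most $2d$ more. ∎

**Lemma 3.** A number $d$ with $d\le\mathrm{OPT}\le14d$ can be found in time $O(n)$.

*Proof.* Let $b=\lceil m/n\rceil$. Start with $d=\max\{\sum_jt_j(1)/m,\ \max_jt_j(m)\}$ and with all jobs active. In round $i=0,1,\dots$ do the following, until no job is active.

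1. Record $t_j(2^ib)$, with weight $2^ib$, for every active job.
2. Raise $d$ to the $(\lfloor n/2^i\rfloor+1)$-st largest value of this round, if that value exists and exceeds $d$.
3. Deactivate the jobs whose value is at most $d$.

At most $n/2^i$ jobs survive round $i$, so the total time is $O(n)$. By Lemma 2(a), at most $n/2^i$ jobs have $t_j(2^ib)>\mathrm{OPT}$. Hence $d\le\mathrm{OPT}$ throughout.

Now use linear-time weighted selection to raise $d$ minimally so that the recorded values exceeding $d$ have total weight at most $2m$. The values exceeding OPT have weight at most $2\sum_j(\gamma_j(\mathrm{OPT})-1)\le2m$, so still $d\le\mathrm{OPT}$.

Every value $t_j(2^ib)>d$ was recorded. If job $j$ has $r$ such values, their weight is $(2^r-1)b$, and $\gamma_j(d)\le2^rb$. Thus $\sum_j(\gamma_j(d)-1)\le n(b-1)+2m\le3m$. Apply Lemma 2(b). ∎

We try all targets $d(1+i\varepsilon)$ for $0\le i\le13E$ and return the best schedule found. After scaling the target to 1, the task is:

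> If $\mathrm{OPT}\le1$, find a schedule of makespan $1+O(\varepsilon)$.

**Many machines.** Suppose $m\ge E^2n$, and let $b=\lfloor\varepsilon m/n\rfloor\ge E$. Let $k_j$ be the least positive multiple of $b$ with $t_j(k_j)\le1$. If $\mathrm{OPT}\le1$, Lemma 2(a) gives $\sum k_j\le m+nb\le(1+\varepsilon)m$. A linear scan therefore finds all $k_j$, or rejects the target, in $O(En)$ steps. Run all jobs side by side with widths $\lfloor(1-\varepsilon)k_j\rfloor\ge(1-2\varepsilon)k_j$. They fit, and by (1) they finish by time $1/(1-2\varepsilon)$.

From now on, $m<E^2n$. Call a computation **cheap** if it takes time $(\log 4n)^{\mathrm{poly}(E)}$. This includes time $2^{\mathrm{poly}(E)}$. Since
$$(\log x)^k\le(2k)^k\sqrt x\le(2k)^{2k}+x,$$
a cheap computation takes time $2^{\mathrm{poly}(E)}+O(n)$.

## 3. A normal form

We try every $\Delta\in\{\varepsilon^4,\varepsilon^6,\dots,\varepsilon^{2E+2}\}$. Put $H=2/\Delta\le2^{\mathrm{poly}(E)}$. A *slot* is a time interval $[i\Delta,(i+1)\Delta)$.

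A *window* is an interval $[a\sigma,b\sigma)\subseteq[0,1+2\varepsilon)$, where $\sigma\in[\Delta,1]$ is a power of two and $a,b$ are integers with $1\le b-a\le4E$. It is *long* if its length exceeds $\varepsilon$, and *short* otherwise. There are at most $E^2$ choices of $\sigma$, which gives the following facts.

- **(W1)** There are at most $4E^3$ window lengths.
- **(W2)** Each point lies in at most $16E^4$ windows. Hence the lengths of all windows sum to at most $E^5$.
- **(W3)** Endpoints of long windows are multiples of $\varepsilon^2/4$. Hence the number $C$ of long windows is $\mathrm{poly}(E)$.

A job is *dust* if $t_j(1)\le\varepsilon\Delta$. Let $D$ be the sum of $t_j(1)$ over the dust.

A **$c$-plan** gives every non-dust job a width $k_j$ and declares it *placed* or *late*. A placed job gets a window $I_j$ and, in the contiguous variant, a machine interval. These reservations must be feasible when each job occupies its whole window. The *area* of a placed job is $k_j|I_j|$. We require:

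- **(P1)** Each placed job has $t_j(k_j)\le(1+c\varepsilon)|I_j|$.
- **(P2)** The placed area plus $D$ is at most $(1+c\varepsilon)m$.
- **(P3)** The late jobs have times at most $c\varepsilon$ and total work at most $c\varepsilon m$.

**Lemma 4.** If $\mathrm{OPT}\le1$, a 4-plan exists for some $\Delta$.

*Proof.* Fix an optimal schedule, with times $\ell_j$ and works $a_j\ge\ell_j$. Call $j$ *critical* if $\ell_j$ or $a_j$ lies in $(\varepsilon\Delta,E\Delta]$. These ranges are disjoint for the $E$ choices of $\Delta$. So for some choice, the critical jobs have work at most $2\varepsilon m$.

Remove the dust, and make the remaining critical jobs late. Their times are at most $E\Delta\le\varepsilon$. Every other job has $a_j\ge t_j(1)>\varepsilon\Delta$, and hence $a_j>E\Delta$. Stretch the time axis by $1+2\varepsilon$.

If $\ell_j>E\Delta$, choose a power of two $\sigma\in(\varepsilon\ell_j/2,\varepsilon\ell_j]$. Then $\sigma\ge\Delta$. Shrink the stretched interval of $j$ to multiples of $\sigma$. The result is a window of length between $\ell_j$ and $(1+2\varepsilon)\ell_j$.

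The remaining jobs have $\ell_j\le\varepsilon\Delta$; call them *flat*. Make a flat job late if its stretched interval crosses a slot boundary. Such jobs have total work at most $H\cdot m\varepsilon\Delta=2\varepsilon m$.

Give every other flat job its slot as its window, and give it width $k'_j=\lfloor a_j/\Delta\rfloor\ge E$. This does not increase its width, so its time is at most $a_j/k'_j\le(1+\varepsilon)\Delta$. Its area is at most $a_j$.

To check feasibility, fix a slot. A non-flat job whose window meets the slot occupied its machines throughout that slot in the stretched schedule. In the contiguous case, consider a maximal interval of $w$ machines not used by these jobs. The flat jobs inside it have work at most $w\Delta$. Their new widths therefore sum to at most $w$, and they fit side by side. In the non-contiguous case, use the same argument with $w$ the total number of remaining machines.

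Finally, every placed job has area at most $(1+2\varepsilon)a_j$, and $D$ is at most the original work of the dust. This gives (P2). ∎

**Lemma 5.** A 50-plan yields a schedule of makespan $1+O(\varepsilon)$.

*Proof.* Round $(1+50\varepsilon)/(1-\varepsilon)$ up to a multiple $Z$ of $\Delta$. By (P2), the unreserved machine–slot pairs in $[0,Z)$ have total area at least $D/(1-\varepsilon)$. Fill them with dust by next-fit. Each closed pair holds more than $(1-\varepsilon)\Delta$, so all dust fits.

Stretch time by $1+50\varepsilon$, so that every placed job finishes within its reservation. Append the late jobs using Lemma 2 with $d=50\varepsilon$. ∎

## 4. Templates and the assignment of jobs

A **template** has $\mathrm{poly}(E)$ bins. Each bin has a window length $\ell$ and is of one of two sorts.

- A *seat bin* $(\ell,w)$ accepts jobs of width at most $w$. Its load is their number.
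- A *pool bin* $(\ell,\theta)$ accepts jobs of width at most $\theta$. Its load is their total width.

The template also has $\mathrm{poly}(E)$ linear constraints on the loads $y_o$ and on $\mathrm{poly}(E)$ auxiliary integer variables. Coefficients have $\mathrm{poly}(E)\log4n$ bits, and decreasing a load preserves feasibility. A *filling* is an assignment of some jobs, with widths, to bins, together with auxiliary values for which the constraints hold.

A template **captures** a plan if the placed jobs, with their widths, form a filling in which every job is in a bin of its own window length and every job in a seat bin $(\ell,w)$ has width exactly $w$.

A template is **realizable** if every filling can be turned, in $O(n)$ plus cheap time, into feasible reservations in windows of the bins' lengths. In doing so we may omit jobs of total area at most $\varepsilon m$, but only from bins with $\ell\le\varepsilon$.

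Sections 5 and 6 prove the following statement.

**Proposition 6.** For each variant and each $\Delta$, one can cheaply compute a list of realizable templates such that, if a 4-plan exists, some template in the list captures a 20-plan.

We first show how to use a template. For each non-dust job $j$ define the following values, taking $\infty$ if no suitable width exists.

- For each window length $\ell$, let $g_j(\ell)$ be the least $k\in G\cap[1,m]$ with $t_j(k)\le(1+22\varepsilon)\ell$.
- Its *late width* is the least $k\in G\cap[1,m]$ with $t_j(k)\le22\varepsilon$. Its *late size* is $k\,t_j(k)/(\varepsilon\Delta)>1$ rounded down to a power of two.

The *type* of $j$ consists of all $g_j(\ell)$ and its late size. All finite entries lie in $G\cap[1,U]$, where $U=22m/\Delta$. This set has $O(E\log U)$ elements. Hence there are $(\log4n)^{\mathrm{poly}(E)}$ types. Binary search and radix sort compute all types, and their multiplicities $n_\tau$, in time
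$$\mathrm{poly}(E)\cdot n\log\log(4+m).\tag{2}$$

**Lemma 7.** Given the type multiplicities and a realizable template, a cheap computation either fails or returns a description of a 50-plan. It does not fail if the template captures a 20-plan. The description can be expanded in $O(n)$ plus cheap time.

*Proof.* Add a late bin, and let $q$ be the total number of bins. Define the size $s_{\tau o}$ of a job $j$ of type $\tau$ in bin $o$ as follows:

- in a seat bin $(\ell,w)$ it is $1$ if $g_j(\ell)\le w$;
- in a pool bin $(\ell,\theta)$ it is $g_j(\ell)$ if $g_j(\ell)\le\theta$;
- in the late bin it is the late size, if finite.

All other assignments are forbidden. Put $\alpha_o=w\ell$ for seat bins and $\alpha_o=\ell$ for pool bins. Add the constraints
$$y_{\rm late}\le20m/\Delta,\qquad \sum_{o\ne\rm late}\alpha_oy_o\le\Delta\left\lfloor\frac{(1+20\varepsilon)m-D}{\Delta}\right\rfloor.\tag{3}$$

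Suppose the template captures a 20-plan. Round its widths down to $G$ and apply (1). This shows that $g_j(|I_j|)\le k_j$ for placed jobs, and that the late width is at most $k_j$ for late jobs. The placed area is a multiple of $\Delta$. Hence the plan gives an assignment of all non-dust jobs that satisfies all constraints.

*The program.* Guess the largest size $W_o$ in each bin, with $W_o=0$ for an empty bin, and forbid larger sizes. There are $(\log4n)^{\mathrm{poly}(E)}$ guesses.

Let $\eta=(qE)^{-4}$. Call a pair $(o,v)$ *large* if $v\in G$ and $\eta W_o<v\le W_o$. The number $R$ of large pairs is at most $qE(4\log(qE)+2)$. Therefore $(R+q)\eta\le\varepsilon/2$.

Use real variables $x_{\tau o}\ge0$ and one integer variable $z_{ov}$ for each large pair. Impose the template constraints, (3), and
$$\sum_ox_{\tau o}=n_\tau,\qquad \sum_{\tau:\,s_{\tau o}=v}x_{\tau o}=z_{ov},\qquad \sum_\tau s_{\tau o}x_{\tau o}=y_o.\tag{4}$$
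Also require $z_{o,W_o}\ge1$ whenever $W_o>0$. There are $\mathrm{poly}(E)$ integer variables, so Lenstra's algorithm is cheap. If the template captures a 20-plan, some guess is feasible.

*Rounding.* Take a solution, fix all variables except $x$, and move $x$ to a vertex of (4). If $T$ types occur, at most $T+R+q$ coordinates of $x$ are positive. For a type with $p$ positive coordinates, the fractional parts sum to an integer that is at most $p-1$. So $\lfloor x\rfloor$ leaves at most $R+q$ jobs unassigned.

The first two families of equations in (4) form a bipartite transportation system. They therefore have an integral solution $x'\ge\lfloor x\rfloor$. Passing from $x$ to $x'$ does not change the contribution of large pairs. Hence the load of bin $o$ grows by at most $(R+q)\eta W_o\le\varepsilon W_o/2$.

If $\eta W_o<1$, every permitted size is large and the load does not grow at all. This covers all seat bins. Otherwise $W_o\ge E$. The bin contains a job of size $W_o$, and we reduce that size by $\lfloor\varepsilon W_o\rfloor\ge\varepsilon W_o/2$. Now every load is at most $y_o$.

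*The plan.* Give seat jobs width $g_j(\ell)$, pool jobs their possibly reduced size as width, and late jobs their late width. By (1), a job in a bin of length $\ell$ takes time at most $(1+24\varepsilon)\ell$. By (3), condition (P2) holds, and the late work is at most $40\varepsilon m/(1-\varepsilon)\le41\varepsilon m$.

Realize the filling and make the omitted jobs late. They have times at most $2\varepsilon$ and total work at most $2\varepsilon m$. The result is a 50-plan. ∎

## 5. Proposition 6 for non-contiguous schedules

Put $u=\lceil m/E^7\rceil$, $M=\lfloor m/u\rfloor\le E^7$, and $\theta=E(u-1)<m/E^6$.

A *block* is a reservation with a short window and a label. Label $i\in\{1,\dots,M\}$ means a seat of width $iu$. Label $*$ means shared capacity of width $u$.

**Simplifying a 4-plan.** Leave jobs with long windows unchanged, and treat the others as follows.

If a job has width $k>\theta$, round its width down to a multiple of $u$ and give it its own block. It loses at most $u-1<\varepsilon k$ machines.

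For each short window $I$, let $F_I$ be the total width of its jobs of width at most $\theta$ that have no block of their own. Make these jobs late one at a time until their total width is at most $u\lfloor F_I/u\rfloor$. Reserve $\lfloor F_I/u\rfloor$ blocks labelled $*$ for the rest. This removes width at most $2\theta$ per window. By (W2), it removes area at most $2\varepsilon m$ in total. The result is a 20-plan.

Split $[0,2)$ into intervals $J$ of length $\varepsilon^2/4$. Let $uc_J$ be the maximum total width of blocks at any time in $J$, so that $c_J\in\{0,\dots,M\}$. By (W3), the jobs with long windows have constant total width on $J$, and this width is at most $m-uc_J$.

Let $\nu$ count the blocks of each length and label. There are at most $HM$ blocks, and $\nu$ has $\mathrm{poly}(E)$ coordinates. So there are $2^{\mathrm{poly}(E)}$ possible pairs $(c,\nu)$.

**Testing a pair.** We decide whether blocks with counts $\nu$ can be arranged with total width at most $uc_J$ throughout each $J$. Sweep over the at most $H$ slots. A state records

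- the number of blocks of each label in each window containing the current slot, and
- the number of blocks of each length and label started so far.

By (W2), there are $2^{\mathrm{poly}(E)}$ states. A transition keeps the counts of continuing windows, chooses the counts of newly starting windows, updates the totals, and checks the capacity. The test is thus reachability in a graph of size $2^{\mathrm{poly}(E)}$. We store one arrangement for each feasible pair.

**The template of a feasible pair** has the following bins and constraints.

- A pool bin $(|I|,m)$ for each long window $I$, with $\sum_{I\supseteq J}y_I\le m-uc_J$ for every $J$.
- A seat bin $(\ell,iu)$ with load at most $\nu_{\ell,i}$, for each short length $\ell$ and each $i$.
- A pool bin $(\ell,\theta)$ with load at most $u\nu_{\ell,*}$, for each short length $\ell$.

The template of the correct pair captures the 20-plan above.

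To realize a filling, put jobs from long bins into their windows and seat jobs into their blocks. For each short window, merge its $*$-blocks. Fill these merged capacities in turn with pool jobs of the matching length. When a job overflows the current capacity, omit it and move to the next capacity. Total demand is at most total capacity, so every job is placed or omitted. By (W2), the omitted area is at most $\theta E^5\le\varepsilon m$. ∎

## 6. Proposition 6 for contiguous schedules

Draw machines horizontally and time vertically, inside $[0,m]\times[0,2]$. A **layout** is a set of interior-disjoint rectangles of the form (machine interval) × (window). Rectangles and placed jobs are called long or short according to their windows.

A rectangle of width $x$ holds jobs with its own window, side by side. It is of one of three sorts.

- A *seat* holds one job of width $x$.
- A *tray* holds jobs of width at most $\varepsilon x$ each and at most $(1-\varepsilon)x$ in total.
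- A *rack of kind $(I,w)$* has a long window $I$, where $w<E$ and $w$ divides $x$. It holds up to $x/w$ jobs of width $w$.

Seats and trays are called *tiles*.

### 6.1 Few rectangles suffice

**Lemma 8.** If there is a contiguous 4-plan, then there is a contiguous 15-plan whose placed jobs are held by a layout of at most $N=2^{\mathrm{poly}(E)}$ rectangles. The tile widths lie in a set $\mathcal W\subseteq G$ of size $\mathrm{poly}(E)$.

*Proof.* Define the following quantities, where $r$, $A$, $X$ and $1/\beta$ are $\mathrm{poly}(E)$:
$$r=1+CE+C+4E^3,\quad A=\lceil2r\log(4rH)\rceil,\quad X=2C+4E+1,\quad \beta=\frac{\varepsilon^2}{8XA}.$$
The following quantities are at most $2^{\mathrm{poly}(E)}$:
$$L=E!,\quad Q=2^{CE^2},\quad V=(QH+1)^r,\quad B=(Q+1)(L+1)V,\quad \Gamma=2EXB.$$

**Step 1: choose a scale.** A long job is *thin* if its width is less than $E$. For a long window $I$, let $M_I$ be the total width of its non-thin jobs. We choose a power of two $K$ such that:

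1. For each long $I$, at most $K$ of its non-thin jobs have width above $\theta_I:=\beta M_I/K$.
2. For each long $I$, either $M_I\le K$ or $M_I\ge\Gamma K$.
3. The short jobs with widths in $(\beta m/K,\,m/K]$ have area at most $\varepsilon m$.

Let $w_1\ge w_2\ge\cdots$ be the non-thin widths of $I$, padded with zeros. Then $\sum_{i\ge0}2^iw_{2^i}\le2M_I$. Failure of condition 1 implies $Kw_K>\beta M_I$, so it excludes at most $2/\beta$ powers of two per window. Condition 2 excludes at most $\log\Gamma+1$ per window. A job lies in the range of condition 3 for at most $\log(1/\beta)+1$ powers, and the total area is at most $2m$. So condition 3 excludes at most $2E(\log(1/\beta)+1)$ powers. Hence a suitable $K\le2^{\mathrm{poly}(E)}$ exists.

If $m<\Gamma K$, round all placed widths down to $G$ and give each of the at most $Hm$ placed jobs a seat. This proves the lemma in that case, so assume $m\ge\Gamma K$.

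**Step 2: fix the wide jobs.** Make the jobs in condition 3 late. Call the jobs counted in condition 1 *big*.

Let $b=\lfloor\varepsilon m/(2K)\rfloor\ge\varepsilon m/(4K)$. Shrink every short job of width above $m/K$ so that its sides are multiples of $b$. It loses at most an $\varepsilon$ fraction of its width. These jobs and the big jobs are *fixed*.

Cut the machine axis at all multiples of $b$ and at all sides of big jobs. This gives at most $XK$ *segments*. A fixed job either spans a segment or avoids it.

A placed job that is neither fixed nor thin is *fluid*. A long fluid job has width at most $\theta_I$. A short fluid job has width at most $\theta_0:=\beta m/K$.

**Step 3: delete and widen columns.** A *column* is the part of the picture belonging to one machine. Cut fluid jobs into *slices* of width 1. Cut each thin job with window $I$ and width $w$ into *pieces* labelled $(I,w,1),\dots,(I,w,w)$.

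The *state* of a column is its set of piece labels. There are at most $Q$ states. The column sequence is *consistent* in the following sense: for $1\le i<w$, a column contains $(I,w,i)$ exactly when the next column contains $(I,w,i+1)$. Here we imagine empty columns beyond both ends. In any consistent sequence, the pieces assemble into whole thin jobs.

Suppose columns $a<a'$ have the same state. Call the columns $a+1,\dots,a'$ a *loop*. Deleting a loop preserves consistency.

The *vector* of a column lists

- the constant 1,
- its number of pieces for each pair $(I,w)$,
- its number of slices for each long window, and
- its number of slices for each short length.

It has at most $r$ entries, each at most $H$. So there are at most $V$ different sums of at most $Q$ column vectors.

Treat each segment as follows. Protect one column for every vector occurring in the segment. While the segment has at least $B$ columns, take $(L+1)V$ disjoint runs of $Q+1$ consecutive columns. At least $LV$ runs have no protected column, and each of these contains a loop. Among these loops, $L$ have the same vector sum. Delete those $L$ loops.

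At the end, fewer than $B$ columns remain in the segment. The sum of its deleted vectors has the form $L\sum_v\mu_vv$, where $v$ ranges over the protected vectors and the $\mu_v$ are non-negative integers. By Eisenbrand–Shmonin, we may assume that at most $A$ of the $\mu_v$ are nonzero. Widen the protected column of $v$, with everything in it, from width 1 to width $1+L\mu_v$.

This restores the vector sum of every segment, with two consequences.

- Each segment regains its width, so the fixed jobs retain their positions.
- Each assembled thin job of width $w$ becomes a rectangle whose width is $w$ plus a multiple of $L$. This rectangle is a rack. The total width of each kind $(I,w)$ is unchanged, so **the racks hold all original thin jobs without any loss**.

Call each slice in a widened column a *gap*. Abandon the slices in the other columns. In total there are at most $XKA$ widened columns and at most $XKB$ other columns.

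**Step 4: put back the fluid jobs.** Reduce the width $k$ of each long non-thin job to the largest element of $G$ that is at most $(1-4\varepsilon)k$. Since $k\ge E$, the new width is at least $(1-6\varepsilon)k$. Each big job now gets a seat and frees an adjacent strip of width at least $4\varepsilon k$. These strips also count as gaps. Round the widths of the fixed short jobs down to $G$ and give them seats.

Treat the fluid jobs of each long window $I$ with $\theta=\theta_I$, and those of each short length with $\theta=\theta_0$. In each case use the gaps of that window or length. Ignore gaps of width $x<2E\theta$. Turn every other gap into a tray by rounding its width down to $x'\in G$. Then $\varepsilon x'\ge\theta$.

Fill the trays by next-fit. A closed tray holds width more than $(1-\varepsilon)x'-\theta\ge(1-3\varepsilon)x$. So unless the jobs run out, the packed width is at least
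$$\sum_{\text{gaps}}\big((1-3\varepsilon)x-2E\theta\big).\tag{5}$$

Consider a long window $I$ whose fluid jobs originally had total width $F>0$. Then $\theta_I\ge1$, so $M_I>K$, and condition 2 gives $M_I\ge\Gamma K$. The window has at most $2XKA$ gaps, of total width at least $F-XKB+4\varepsilon(M_I-F)$. Our constants give
$$XKB\le\varepsilon M_I/2,\qquad 2XKA\cdot2E\theta_I=\varepsilon M_I/2.$$
Thus (5) is at least
$$(1-3\varepsilon)F+\varepsilon(M_I-F)-\varepsilon M_I=(1-4\varepsilon)F.$$
This covers the reduced widths, so all long fluid jobs fit.

Make the unpacked short fluid jobs late. Multiply (5) by the window length and sum over the short lengths. Since each column has height 2, the unpacked area is at most
$$3\varepsilon\cdot2m+2XKB+2XKA\cdot2E\theta_0\le8\varepsilon m.$$

**Step 5: check the bounds.** Widths shrank by a factor no smaller than $1-6\varepsilon$, so (P1) holds with $c=12$. The placed area did not increase. The newly late jobs are short and have area at most $9\varepsilon m$. Hence we have a 15-plan.

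There are at most $CK$ big jobs, at most $CK$ strips, and at most $HK$ fixed short jobs. The racks and the other gaps number at most $HXKB$. The total is $2^{\mathrm{poly}(E)}$.

Each tile width lies in $G$ and in one of the $C+1$ ranges $[\theta_I/2,M_I]$ or $[\theta_0/2,m]$. The endpoints of each nontrivial range have ratio $2K/\beta$, so the range contains $\mathrm{poly}(E)$ elements of $G$. ∎

### 6.2 Few unknown coordinates suffice

Rack widths cannot be rounded, and there are too many possibilities to guess them. We express them through a few integer unknowns instead. Let
$$\mathcal A=\Big\{a_0+\sum_{x\in\mathcal W}a_xx:\ a_0,a_x\in\mathbb Z,\ |a_0|\le2L(2N+1),\ |a_x|\le N\Big\}.$$
This set has $2^{\mathrm{poly}(E)}$ elements.

**Lemma 9.** The layout in Lemma 8 can be chosen so that there are $\mathrm{poly}(E)$ integers $\xi_i$, called *anchors*, with the following property. Every left or right side has coordinate $\xi_i+a$ for some $i$ and some $a\in\mathcal A$, and the two sides of a tile use the same anchor.

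*Proof.* List the distinct horizontal coordinates, including $0$ and $m$, as an increasing vector $z$. Consider all strictly increasing integer vectors with the same endpoints, the same residues modulo $L$, the same tile widths, and the same total width for each rack kind. Each describes a layout that holds the same jobs. Choose $z$ among them to maximize $\|z\|_2^2$.

Join two coordinates if they differ by at most $2L$ or are the two sides of a tile. Let $f$ be the number of components containing neither $0$ nor $m$. Shifting any subset of these components by $L$ changes the total width of each rack kind by $L$ times an integer in $[-N,N]$.

If $2^f>(2N+1)^{CE}$, two distinct subsets cause the same changes. Let $v\ne0$ be the difference of their shift vectors. Its entries lie in $\{-L,0,L\}$, and coordinates in different components are more than $2L$ apart. So both $z+v$ and $z-v$ belong to our family. One of them has larger norm than $z$, a contradiction.

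Hence there are $\mathrm{poly}(E)$ components. Choose one anchor in each. A simple path from the anchor to a coordinate has at most $2N+1$ edges, of which at most $N$ come from tiles. So the offset lies in $\mathcal A$. ∎

### 6.3 Decomposing a layout without losing long jobs

A region is *$\kappa$-simple* if it is a union of cells obtained by cutting $[0,m]\times[0,2]$ along at most $\kappa$ axis-parallel lines.

Inductively, a layout is *$\kappa$-decomposable in* a $\kappa$-simple region $R$ if it lies in $R$ and one of the following holds:

- it has at most one rectangle;
- it is the union of two layouts that are $\kappa$-decomposable in interior-disjoint $\kappa$-simple subregions of $R$.

**Lemma 10.** There is $\kappa=\mathrm{poly}(E)$ such that every layout of at most $N$ rectangles becomes $\kappa$-decomposable after deleting short rectangles of total area at most $\varepsilon m$. All lines used pass through sides of the original rectangles.

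*Proof.* Put $h=\lceil\log_{3/2}N\rceil$ and $\alpha=\varepsilon/(2h)$. We describe one splitting step for a set $\mathcal S$ of at least two rectangles.

Let $\mu$ be the average of the uniform distribution on $\mathcal S$ and the distribution proportional to area. Sample $s$ rectangles independently from $\mu$, and put $\delta=5\ln(2N+2)/s$.

The side coordinates of the rectangles and of the bounding box define at most $(2N+2)^4$ open boxes. If such a box meets rectangles of total measure above $\delta$, it misses the sample with probability at most $(2N+2)^{-5}$. So we can fix a sample for which every such box that misses the sample meets measure at most $\delta$.

Form the vertical decomposition of the sample: extend the vertical sides of the sampled rectangles up and down until they hit a sampled rectangle or the boundary. This divides the uncovered space into $O(s)$ rectangular cells. Each cell meets measure at most $\delta$. Its top and bottom lie on sampled rectangles or on the boundary, so no rectangle crosses them.

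Join two cells if they share a boundary segment of positive length. This graph is planar, and the cells met by any unsampled rectangle form a connected set. Charge each unsampled rectangle to one cell that it meets, and apply Lipton–Tarjan to get $S_0,S_1,S_2$. The rectangles meeting $S_0$ have measure at most
$$|S_0|\delta=O(\log N/\sqrt s)\le\alpha/2$$
for a suitable $s=\mathrm{poly}(E)$. They therefore account for at most an $\alpha$ fraction of both the number and the area of $\mathcal S$.

Delete the short rectangles meeting $S_0$. A long rectangle meeting a cell of $S_0$ either lies inside that cell or crosses one of its vertical sides. A vertical line crosses at most $2E$ long rectangles, so at most $4E|S_0|$ long rectangles cross such sides. Make each of these, and each sampled rectangle, a singleton group.

Every remaining rectangle lies within the union of the cells of one of $S_0,S_1,S_2$. This gives three more groups, each with at most $\frac23|\mathcal S|$ members. Remove the singleton rectangles from the three corresponding regions. All groups now lie in interior-disjoint regions, defined by the $\kappa_0=\mathrm{poly}(E)$ lines through the sides of the singletons.

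Recurse on the groups, intersecting each new region with its parent's region. The depth is at most $h$. So all regions, and all unions of sibling regions, are $h\kappa_0$-simple. Merging siblings two at a time gives the required decomposition. Each level deletes area at most $2\alpha m$, for a total of at most $\varepsilon m$. ∎

Apply Lemmas 8, 9 and 10 in this order, and make the jobs in deleted rectangles late. This adds late work at most $2\varepsilon m$, so we obtain a 20-plan. Call its layout the *target layout*.

### 6.4 Computing the templates

Include $0$ and $m$ among the anchors. A **frame** specifies

- the set $\mathcal W$ and the number of anchors,
- the residue of each anchor modulo $L$, and
- the position of each difference $\xi_i-\xi_{i'}$ relative to the finite set $\mathcal A-\mathcal A$, that is, which element it equals or which interval of the complement contains it.

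There are $(\log4n)^{\mathrm{poly}(E)}$ frames. Each is a system of $\mathrm{poly}(E)$ linear constraints in $\mathrm{poly}(E)$ integer variables. Discard the infeasible frames using Lenstra's algorithm.

A frame determines the order and the residues of all *symbols* $\xi_i+a$ with $a\in\mathcal A$. Keep the symbols between $0$ and $m$. Consider layouts whose left and right sides are symbols, where the sides of each tile use one anchor and differ by an element of $\mathcal W$. If such a symbolic layout is valid for one solution of the frame, it is valid for every solution. Indeed, disjointness depends only on the order, and the divisibility condition for racks depends only on the residues.

The *signature* of a symbolic layout of at most $N$ rectangles records

- the number of rectangles,
- the numbers of seats and of trays for each length and each width in $\mathcal W$, and
- for each rack kind, the total width as a formal expression $b_0+\sum_ib_i\xi_i$.

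Here $|b_i|\le N$. The term $b_0$ has the form defining $\mathcal A$, with coefficient bounds multiplied by $2N$. Thus a frame has $2^{\mathrm{poly}(E)}$ signatures. Signatures add under disjoint union.

**Dynamic program.** Use vertical lines at the symbols and horizontal lines at multiples of $\Delta$. There are $2^{\mathrm{poly}(E)}$ lines. Any $\kappa$ of them create at most $(\kappa+1)^2$ cells, so there are $2^{\mathrm{poly}(E)}$ regions that are $\kappa$-simple.

Keep at most one witness layout for each pair (region, signature). Start with all layouts of at most one rectangle. Repeatedly combine witnesses from interior-disjoint subregions of a region, allowing at most $N$ rectangles, until no new pair appears. This takes time $2^{\mathrm{poly}(E)}$ per frame.

By induction on the decomposition, the table contains the signature of every layout that is $\kappa$-decomposable along these lines. For the correct frame, it therefore contains the signature of the target layout.

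**Templates.** For each frame and each signature found, output a template with the frame's variables and constraints and the following bins.

- For $\nu$ seats of length $\ell$ and width $x$: a seat bin $(\ell,x)$ with $y\le\nu$.
- For $\nu$ trays of length $\ell$ and width $x$: a pool bin $(\ell,\varepsilon x)$ with $y\le(1-\varepsilon)x\nu$.
- For rack kind $(I,w)$: a seat bin $(|I|,w)$ with $wy\le b_0+\sum_ib_i\xi_i$.

The template of the target layout captures our 20-plan.

Every one of these templates is realizable. Given a filling, substitute its anchor values into the stored witness. The seats and racks have enough places for their jobs. Pack the pool jobs into their trays by next-fit, now using the full width $x$. A closed tray holds more than $(1-\varepsilon)x$, so no job is left over. This proves Proposition 6. ∎

## 7. Proof of Theorem 1

By Section 2, it suffices to handle $O(E)$ targets with $m<E^2n$. For each target and each of the $E$ values of $\Delta$:

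1. Compute the job types and the templates of Proposition 6.
2. Apply Lemma 7 to the templates until one succeeds.
3. If one succeeds, expand its 50-plan and apply Lemma 5.

If the target is at least OPT, Lemma 4 gives a 4-plan for some $\Delta$. By Proposition 6, some template then captures a 20-plan, so step 2 succeeds. Some target lies in $[\mathrm{OPT},(1+\varepsilon)\mathrm{OPT}]$. The best schedule found therefore has makespan $(1+O(\varepsilon))\mathrm{OPT}$.

Computing the types takes time (2). The rest of steps 1 and 2 is cheap.

In step 3, the placed jobs form $2^{\mathrm{poly}(E)}$ groups: one per window in the non-contiguous case, and one left-justified group per layout rectangle in the contiguous case. After cheap preprocessing, the free machine–slot pairs needed for the dust can thus be listed in constant time each. The widths $\gamma_j(50\varepsilon)$ of the late jobs sum to at most $m+n$ by Lemma 2(a), so a linear scan finds them in time $O(E^2n)$.

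Finally, $m<E^2n$ implies $\log\log(4+m)=O(\log E+\log\log(4+\min\{n,m\}))$. The total time is
$$2^{\mathrm{poly}(E)}+\mathrm{poly}(E)\cdot n\log\log(4+\min\{n,m\}).$$
Rescaling $\varepsilon$ by an absolute constant completes the proof. ∎
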